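\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lc}{H}
\DeclareMathOperator{\surj}{surj}
\DeclareMathOperator{\asn}{asn}
\newcommand{\mf}{\mathfrak}
\newcommand{\ul}{\underline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{The dual F-signature before the limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smirnov and Tucker identified the dual F-signature with the relative F-rational signature by bounding the difference of the two defining sequences. Their bound is quartic in the Cohen--Macaulay type $t$. We show that the best possible bound is $t/2+O(1)$. Over an imperfect residue field the two sequences eventually agree after rounding down. Over a perfect residue field this can fail at every iterate of Frobenius, even for an F-pure F-rational ring.
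\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\mf m,k)$ be an F-finite Cohen--Macaulay local ring of characteristic $p>0$, dimension $d$, and type $t$, with canonical module $\omega_R$. We write $q=p^e$. There are two ways to quantify the F-rationality of $R$. Sannai \cite{San} counts surjections:
\[
b_e(R)=\max\{n\mid F^e_*\omega_R \text{ surjects onto } \omega_R^{\,n}\}.
\]
The other approach, which goes back to Hochster and Yao \cite{HY}, measures Frobenius powers of ideals. For a system of parameters $\ul x$, put
\[
N_e(R)=[k:k^q]\,\min\left\{\frac{\ell(I^{[q]}/\langle\ul x\rangle^{[q]})}{\ell(I/\langle\ul x\rangle)}\;\middle|\;\langle\ul x\rangle\subsetneq I\subseteq\langle\ul x\rangle:\mf m\right\}.
\]
After division by $[k:k^q]q^d$, these sequences give the dual F-signature and the relative F-rational signature. The main theorem of Smirnov and Tucker \cite{ST} states that both converge to the same limit, and that this limit is lower semicontinuous. It is the limiting form of their comparison \cite[Corollary~5.6, Remark~A.2]{ST}
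\begin{equation}\label{eq ST}
0\le\lfloor N_e(R)\rfloor-b_e(R)\le \tfrac16\,t^2(t^2-1)\qquad\text{for all }e\geq 1.
\end{equation}

The theory has since been extended to rings that are not F-finite by Lyu \cite{Lyu}, and to arbitrary modules by Smirnov and Tucker \cite{ST2}. The comparison itself has remained quartic \cite[Theorem~2.1]{ST2}. Smirnov and Tucker show that no constant is needed for $t\le2$ and expect a quadratic bound over infinite fields \cite[Theorem~A.3, Remark~A.2]{ST}. They also raise the possibility of removing the constant altogether \cite[Section~7]{ST}, which would give a formula for $b_e(R)$ in terms of lengths of ideals.

Our first result determines the best constant up to a bounded error.

\begin{theorem*}[Theorems~\ref{thm bound} and~\ref{thm first}]
For every $R$ and every $e\geq1$ we have $0\le N_e(R)-b_e(R)<t/2+8$. If $k$ has at least $t$ elements, then
\[
0\le N_e(R)-b_e(R)\le\frac{t-1}2.
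\]
Conversely, for every perfect $k$ and every $t\geq3$ there is an F-rational ring of type $t$ with $N_1(R)-b_1(R)\geq t/2-2$.
\end{theorem*}

The upper bounds hold for surjections between arbitrary finitely generated modules, and in that setting $(t-1)/2$ is attained (Corollary~\ref{cor modules}).

One may still hope for an exact formula when $e$ is large. Whether it holds depends on the residue field.

\begin{theorem*}[Theorems~\ref{thm exact} and~\ref{thm all}]\leavevmode
\begin{enumerate}
\item If $[k:k^q]\geq t^3/4$, then $b_e(R)=\lfloor N_e(R)\rfloor$. In particular, this formula holds for all $e\gg0$ when $k$ is imperfect.
\item If $k$ is perfect of odd characteristic and $t\geq7$ is odd, there is an F-pure F-rational ring of type $t$ with residue field $k$ such that
\[
N_e(R)-b_e(R)\geq \frac t2-\sqrt{3t}\qquad\text{for every }e\geq1.
\]
\end{enumerate}
\end{theorem*}

We also settle \cite[Question~7.5]{ST}. The sequence $b_e$ is unchanged by a finite separable extension of the coefficient field if $|k|\geq t$, and it can change if $|k|=t-1$.

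The upper bounds come from linear algebra. Over a large field, the case of a space of matrices containing no injection is essentially a theorem of Atkinson and Lloyd \cite{AL}; see also \cite[Section~3.6]{dSP}. For any number of injections we adapt the stationarity argument used for secant varieties and generic forms by {\AA}dlandsvik \cite{Ad}, Nenashev \cite{Nen}, and Blomenhofer--Casarotti \cite{BC}. Concavity of generic ranks is also central in \cite{DM}. Over small fields we replace general maps by random ones. The lower bounds require a separate construction, because $R$ does not give rise to an arbitrary space of matrices.

\subsection{Structure of the paper}
Section~\ref{prelim} translates both sequences into linear algebra. Section~\ref{bounds} deduces the upper bounds and the exact formula from the results of Appendix~\ref{appendix}. In Section~\ref{examples} we build rings with a prescribed Frobenius action on the socle of local cohomology and use them to prove the lower bounds. Section~\ref{open} lists what remains undecided.

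\section{Preliminaries}\label{prelim}

\subsection{Simultaneous injections}
Let $V\ne0$ and $W$ be finite-dimensional vector spaces over a field $k$, and let $H\subseteq\Hom_k(V,W)$ be a subspace. For a subspace $U\subseteq V$ put $H(U)=\sum_{h\in H}h(U)$. Following \cite{ST}, we call $\phi_1,\dots,\phi_n\in H$ \emph{simultaneous injections} if $(\phi_1,\dots,\phi_n)\colon V^n\to W$ is injective. This property is preserved by the action of $\GL_n(k)$ on $H^n$. Let $b(H)$ be the largest possible $n$, and put
\[
\mu(H)=\min_{0\ne U\subseteq V}\frac{\dim H(U)}{\dim U}.
\]
Restricting an injection to $U^n$ shows that $b(H)\le\mu(H)$.

\begin{example}\label{ex wedge}
Let $\dim V=m$, and let $H$ consist of the maps $v\mapsto a\wedge v$ from $V$ to $\bigwedge^2V$, for $a\in V$. If $\dim U=u$, then
\begin{equation}\label{eq wedge}
\dim (U\wedge V)=um-\binom{u+1}2\geq\frac{m-1}2\,u,
\end{equation}
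with equality for $u=m$. Hence $\mu(H)=(m-1)/2$, while $b(H)=0$.
\end{example}

\subsection{Passing to local cohomology}
Let $V$ be the socle of $\lc^d_{\mf m}(R)$, so that $\dim_kV=t$, and let $F$ denote the Frobenius action on local cohomology. Let $H_e$ be the space of maps
\[
v\longmapsto F^e_*\big(rF^e(v)\big),\qquad r\in R,
\]
from $V$ to the socle of the $R$-module $F^e_*\lc^d_{\mf m}(R)$. The following is the dual form of the dictionary in \cite[Sections~4 and~5]{ST}.

\begin{lemma}\label{lem dictionary}
We have $b_e(R)=b(H_e)$ and $N_e(R)=\mu(H_e)$. Moreover, for every $U\subseteq V$,
\[
\dim_kH_e(U)=[k:k^q]\,\ell\big(R\cdot F^e(U)\big).
\]
\end{lemma}

\begin{proof}
Every map $F^e_*\omega_R\to\omega_R$ is a premultiple of the trace \cite[Remark~4.2]{ST}. The Matlis duals of these maps are therefore the maps $\eta\mapsto F^e_*(rF^e(\eta))$ on $\lc^d_{\mf m}(R)$. A map to $\omega_R^n$ is surjective if and only if its dual is injective, and injectivity can be tested on the socle $V^n$. This proves the first equality.

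The displayed formula holds because $H_e(U)=F^e_*(R\cdot F^e(U))$. Finally, the embedding $R/\langle\ul x\rangle\subseteq\lc^d_{\mf m}(R)$ identifies the nonzero subspaces $U$ with the modules $I/\langle\ul x\rangle$ in the definition of $N_e(R)$. Under this identification $R\cdot F^e(U)\cong I^{[q]}/\langle\ul x\rangle^{[q]}$.
\end{proof}

\section{Bounds and exact formulas}\label{bounds}

\subsection{The linear bound}

\begin{theorem}\label{thm bound}
Let $(R,\mf m,k)$ be an F-finite Cohen--Macaulay local ring of type $t$. Then $0\le N_e(R)-b_e(R)<t/2+8$ for all $e\geq1$. If $|k|\geq t$, then $N_e(R)-b_e(R)\le(t-1)/2$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm linear} to $H_e$ and use Lemma~\ref{lem dictionary}.
\end{proof}

For finitely generated modules $M$ and $N\neq0$ over a Noetherian local ring, let $\surj(M,N)$ be the largest $n$ such that $M$ surjects onto $N^n$. Hashimoto's asymptotic surjective number \cite{Has} is $\asn(M,N)=\lim_j\surj(M^j,N)/j$. The next statement replaces the bound $t^4$ of \cite[Corollary~2.3]{ST2}.

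\begin{corollary}\label{cor modules}
Let $(A,\mf n,k)$ be a Noetherian local ring, and suppose that $N$ is minimally generated by $t$ elements. Then $\asn(M,N)-\surj(M,N)<t/2+8$. If $|k|\geq t$, the difference is at most $(t-1)/2$. The value $(t-1)/2$ occurs for every $t\geq3$.
\end{corollary}

\begin{proof}
Let $H$ consist of the transposes of the maps $M/\mf nM\to N/\mf nN$ induced by $\Hom_A(M,N)$. By Nakayama's lemma, $\surj(M,N)=b(H)$. Replacing $M$ by $M^j$ multiplies $\mu(H)$ by $j$. Theorem~\ref{thm linear} thus gives $\asn(M,N)=\mu(H)$ and both bounds.

Now take $A$ regular of dimension $t\geq3$, $N=\mf n$, and $M=\ker(A^t\twoheadrightarrow\mf n)$. Since $\Ext^1_A(\mf n,A)=0$, the coordinate projections generate $\Hom_A(M,\mf n)$. Evaluating them on the Koszul relations shows that $H$ is the space of Example~\ref{ex wedge}.
\end{proof}

\subsection{The exact formula}

\begin{theorem}\label{thm exact}
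Let $(R,\mf m,k)$ be an F-finite Cohen--Macaulay local ring of type $t$. Then $b_e(R)=\lfloor N_e(R)\rfloor$ in each of the following cases.
\begin{enumerate}
\item $[k:k^q]\geq t^3/4$.
\item The field $k$ is infinite, $R$ is F-rational, only finitely many ideals $\langle\ul x\rangle\subsetneq I\subseteq\langle\ul x\rangle:\mf m$ attain the relative F-rational signature, and $e\gg0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm bound} covers $t=1$, so let $t\geq2$. In case (1), $k$ is imperfect and hence infinite. By Lemma~\ref{lem dictionary}, every $\dim H_e(U)$ is divisible by $[k:k^q]$, so Proposition~\ref{prop divisible} applies.

In case (2) we have $d\geq1$. The ratios $\dim H_e(U)/([k:k^q]q^d\dim U)$ converge uniformly in $U$ \cite[Theorem~3.6]{Tuc}. The least of their limits is the relative F-rational signature $s$, and there is $\varepsilon>0$ such that every other value exceeds $s+\varepsilon$ \cite[Theorems~2.3 and~2.4, Corollary~5.9]{ST}. Hence $\dim H_e(U)-N_e(R)\dim U$ tends to infinity, uniformly over the subspaces $U$ that do not attain $s$. For $e\gg0$ we may therefore apply Lemma~\ref{lem count} with $n=\lfloor N_e(R)\rfloor$.
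\end{proof}

\begin{example}
Rounding is necessary. Let $p=3$, and let $R$ be the third Veronese subring of $S=k[[x,y]]$, so $t=2$. A nonzero $U\subseteq V$ generates an $S$-module of length $\dim U+1$. The degrees of the monomials in $S/\langle x^q,y^q\rangle$ are equidistributed modulo $3$, so $\ell(R\cdot F^e(U))=(\dim U+1)q^2/3$. Thus $N_e(R)=[k:k^q]q^2/2$ and $b_e(R)=N_e(R)-1/2$. For imperfect $k$, this is not divisible by $[k:k^q]$. So \cite[Question~7.2]{ST} has a negative answer, already in the type two case treated there.
\end{example}

\subsection{Extension of the coefficient field}

\begin{corollary}\label{cor separable}
Suppose that $R$ is complete with coefficient field $k$ and that $|k|\geq t$. If $k'$ is a finite separable extension of $k$, then $b_e(R\otimes_kk')=b_e(R)$ for all $e$.
\end{corollary}

\begin{proof}
Local cohomology and $F^e_*$ commute with the \'etale extension $R\to R\otimes_kk'$. The space attached to $R\otimes_kk'$ is therefore $H_e\otimes_kk'$, and Lemma~\ref{lem scalars} applies.
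\end{proof}

Example~\ref{ex separable} will show that the hypothesis $|k|\geq t$ cannot be weakened.

\section{Rings with a prescribed Frobenius action}\label{examples}

Throughout this section $k$ is a perfect field of characteristic $p$.

\subsection{The construction}
Fix $t\geq3$ and a divisor $\nu\geq2$ of $t+1$. Let $S$ be the power series ring over $k$ in the variables
\[
w_1,\dots,w_t,\qquad y_1,\dots,y_{p-1},\qquad c,
\]
and finitely many auxiliary variables. Grade $S$ by $\mathbb Z/\nu$, with the $w_i$ in degree $1$ and all other variables in degree $0$.

We write the top local cohomology $E_S$ of $S$ as the module of polynomials in inverse variables $\bar w_i,\bar y_l,\bar c,\dots$. A variable acts on a monomial by lowering the exponent of its inverse variable, and kills the monomial if that exponent is zero. The element $1\in E_S$ spans the socle and has degree $-t\equiv1$. A monomial of $E_S$ thus has degree $0$ exactly when its total degree in the $\bar w_i$ is $1$ modulo $\nu$.

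\begin{proposition}\label{prop construction}
Let $\eta_1,\dots,\eta_t\in E_S$ be linearly independent of degree $0$, with all exponents less than $p$. Assume that none involves a $\bar y_l$ and that at least one involves $\bar c$. Let $\delta\in\{0,1\}$, where $\delta=1$ is allowed only if $\nu\mid p-1$. There is a polynomial $g$, free of the $y_l$ and of degree less than $p$ in $c$, such that
\[
G=c^p-y_1^{p-1}g+\sum_{l=2}^{p-1}y_l^{p-1}
\]
lies in $S_0$, and such that $B=S/GS$ and $R=B_0$ have the following properties.
\begin{enumerate}
\item $R$ is Cohen--Macaulay, $\lc^d_{\mf m}(R)$ is the degree $0$ part of $\lc^d_{\mf m}(B)=(0:_{E_S}G)$, and the socle of $\lc^d_{\mf m}(R)$ has basis $\bar w_1,\dots,\bar w_t$.
\item In $\lc^d_{\mf m}(B)$ we have $F(\bar w_i)=\eta_i+\delta\bar w_i^p$ and $F(1)=\delta$.
\item If $c$ kills no nonzero $F$-stable submodule of $\lc^d_{\mf m}(R)$, then $R$ is F-rational. This holds if $c\eta_1,\dots,c\eta_t$ are linearly independent.
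\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Lambda$ be the product of all variables other than the $y_l$, and let $\bar\Lambda$ be the product of their inverse variables. There are unique polynomials $g_i$, free of the $y_l$ and with exponents less than $p$, such that $g_i\cdot\bar\Lambda^{p-1}=\eta_i$. The element $\bar\Lambda^{p-1}$ has degree $1-t(p-1)\equiv p$, so $g_i$ has degree $-p$. Hence
\[
g=\delta\Lambda^{p-1}+\sum_iw_i^pg_i
\]
has degree $0$, and so does $G$.

(1) The ring $B$ is Cohen--Macaulay and finite over its direct summand $R$. This gives the first two assertions. The maximal ideal of $S_0$ is generated by the monomials of degree $\nu$ in the $w_i$ and by the other variables. The part of $(E_S)_0$ that it kills is spanned by the $\bar w_i$, and these are killed by $G$.

(2) The action $F$ on $(0:_{E_S}G)$ is $G^{p-1}F_S$, where $F_S$ is the action on $E_S$. We have
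\[
F_S(1)=(\bar y_1\cdots\bar y_{p-1}\bar\Lambda)^{p-1},\qquad F_S(\bar w_i)=\bar w_i^p(\bar y_1\cdots\bar y_{p-1}\bar\Lambda)^{p-1}.
\]
These elements are killed by $c^p$ and the $y_l^p$. Modulo those powers,
\[
G^{p-1}\equiv-(p-1)!\,(y_1\cdots y_{p-1})^{p-1}g=(y_1\cdots y_{p-1})^{p-1}g.
\]
Thus $F(1)=g\cdot\bar\Lambda^{p-1}=\delta$ and $F(\bar w_i)=g\cdot\bar w_i^p\bar\Lambda^{p-1}=\delta\bar w_i^p+\eta_i$.

(3) Since $c^p=G+\sum_ly_l\,\partial G/\partial y_l$, the ring $B_c$ is regular. Also $c\nmid G$. This is clear for $p>2$, and for $p=2$ it holds because some $\eta_i$ involves $\bar c$. So $c$ is a nonzerodivisor, $R$ is reduced, and the summand $R_c$ of $B_c$ is strongly F-regular. In a reduced F-finite ring, such an element $c$ has a power that is a test element \cite[Theorem~3.4]{HH}. That power kills the tight closure $0^*$ of zero in $\lc^d_{\mf m}(R)$, which is an $F$-stable submodule.

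By (2), $F$ is injective on the socle, hence on all of $\lc^d_{\mf m}(R)$. For $\eta\in0^*$ and $e\gg0$ we have $F^e(c\eta)=c^qF^e(\eta)=0$, so $c\eta=0$. The hypothesis now gives $0^*=0$, so $R$ is F-rational. Finally, a nonzero $F$-stable submodule contains $F(v)$ for some nonzero socle element $v$. If the $c\eta_i$ are independent, then $cF(v)\ne0$.
\end{proof}

For $v\in k^t$ put $\zeta_v=\sum_iv_iF(\bar w_i)$. As $k$ is perfect, twisting by its Frobenius automorphism changes neither $b$ nor $\mu$. We may therefore regard $H_e$ as the space of maps on $V=k^t$ given by
\begin{equation}\label{eq He}
v\longmapsto r\otimes\zeta_v\in F_*^{e-1}B\otimes_B\lc^d_{\mf m}(B),\qquad r\in F_*^{e-1}R.
\end{equation}

\subsection{The first iterate}
In this subsection $\nu=t+1$, $\delta=0$, and all $\eta_i$ are linear in the $\bar w_j$. Elements of $S_0$ in the ideal of the $w_j$ kill $\zeta_v$. So $H_1$ consists of the maps $v\mapsto r\zeta_v$ with $r\in S'$, the power series ring in the variables other than the $w_j$.

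\begin{example}\label{ex three}
Let $t=3$, take auxiliary variables $x_2,x_3$, and put $x_1=c$. Choose the $\eta_i$ so that $\zeta_v=\det(v,\bar x,\bar w)$. Then
\[
r\zeta_v=r(0)\zeta_v+\det(v,a,\bar w),
\]
where $a\in k^3$ lists the coefficients of $x_1,x_2,x_3$ in $r$. By \eqref{eq wedge}, $N_1(R)=2$. Any two elements $r$ have a nontrivial combination with $r(0)=0$, which is not injective, so $b_1(R)=1$.

By the same formula, a nonzero $F$-stable submodule contains a plane in the socle, and then the whole socle. Since $cF(\bar w_2)\neq0$, the ring is F-rational. Thus the bound $(t-1)/2$ is attained for $t=3$, and the exact formula of \cite{ST} for type two does not extend to type three.
\end{example}

\begin{example}\label{ex separable}
Let $k$ be finite and $t=|k|+1$. Let $f_1,\dots,f_t$ be pairwise non-proportional nonzero binary linear forms over $k$. With one auxiliary variable $x$, put $\eta_i=\bar w_if_i(\bar c,\bar x)$. Then
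\[
r\zeta_v=r(0)\zeta_v+\sum_iv_if_i(a)\bar w_i,
\]
where $a$ lists the coefficients of $c$ and $x$ in $r$. Two simultaneous injections exist exactly when some $a$ satisfies $f_i(a)\ne0$ for all $i$. This is impossible over $k$ and possible over any proper finite extension $k'$. Hence $b_1(R)=1<b_1(R\otimes_kk')$.
\end{example}

\begin{theorem}\label{thm first}
For every perfect field $k$ of characteristic $p$ and every $t\geq3$, there is a complete F-rational local ring $R$ of type $t$ with residue field $k$ such that $N_1(R)-b_1(R)\geq t/2-2$.
\end{theorem}

\begin{proof}
Put $m=t-1$, and let $V'\subset k^t$ be the span of the first $m$ basis vectors $\mathbf e_1,\dots,\mathbf e_m$. Take auxiliary variables $c'$, $x_1,\dots,x_m$, $s_1,\dots,s_h$, and $z_{ij},z'_{ij}$ for $1\le i<j\le m$. Identify $\mathbf e_i\wedge\mathbf e_j$ with $\bar z_{ij}$. Set $\theta=\bar c\bar c'+\sum_{i<j}\bar z_{ij}\bar z'_{ij}$ and
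\[
\eta_i=\bar w_i\theta+\bar w_t\sum_{j=1}^m\bar x_j\,(\mathbf e_j\wedge\mathbf e_i)\quad(i\le m),\qquad\eta_t=\bar w_t\bar c\,\bar s_1\cdots\bar s_h.
\]
The $c\eta_i$ are independent, so $R$ is F-rational. Let $J=\Ann_{S'}\theta$ and $\lambda=\dim_kS'/J$. The number $\lambda$ does not depend on $h$.

Let $0\neq U\subseteq V'$. The projection of $H_1(U)$ to the components of $\bar w_1,\dots,\bar w_m$ has image $U\otimes S'\theta$. Its kernel contains $x_j\zeta_v=\bar w_t(\mathbf e_j\wedge v)$ for all $v\in U$ and all $j$. By \eqref{eq wedge},
\[
\dim H_1(U)\geq\Big(\lambda+\frac{m-1}2\Big)\dim U.
\]
If $U\not\subseteq V'$, the nonconstant squarefree monomials in the $s_j$ show that $\dim H_1(U)\geq2^h-1$. For $h$ large we conclude that $N_1(R)\geq\lambda+(m-1)/2$.

An element $r\in J$ has no constant term and no linear term in the $z_{ij}$. So there is $a\in V'$ with $r\zeta_v\in\bar w_t(a\wedge v+k)$ for all $v\in V'$. Suppose that there were $\lambda+2$ simultaneous injections. After acting by $\GL_{\lambda+2}(k)$, two of them come from $J$. By \eqref{eq wedge}, the images of $V'$ under these two span a space of dimension at most $(2m-3)+1<2m$, a contradiction. Hence $b_1(R)\le\lambda+1$, and $N_1(R)-b_1(R)\geq(m-3)/2=t/2-2$.
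\end{proof}

\subsection{All iterates at once}
We now take $\delta=1$, so that the socle generator of $\lc^d_{\mf m}(B)$ is fixed by Frobenius. This lets us place in $H_e$ a copy of Example~\ref{ex wedge} whose size does not grow with $e$.

\begin{theorem}\label{thm all}
Let $k$ be perfect of odd characteristic, and let $t\geq7$ be odd. There is a complete F-pure F-rational local ring $R$ of type $t$ with residue field $k$ such that $N_e(R)-b_e(R)\geq t/2-\sqrt{3t}$ for all $e\geq1$. In particular, for $t\geq17$ the formula $b_e(R)=\lfloor N_e(R)\rfloor$ fails for every $e$.
\end{theorem}

\begin{proof}
\emph{Step 1: the ring.}
Take $\nu=2$ and $\delta=1$. Put $m=t-3$, and write $k^t=V_0\oplus V'$ with $\dim V_0=3$. Let $\Sigma=V_0^{m/2}\oplus\bigwedge^2V'$, and let $H^\circ$ be the space of maps $k^t\to\Sigma$ of the form
\[
(v_0,v')\longmapsto(\alpha_1v_0,\dots,\alpha_{m/2}v_0,\ a\wedge v'),\qquad\alpha_i\in k,\ a\in V'.
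\]
Considering the projections of $U$ to $V_0$ and $V'$ and using \eqref{eq wedge}, we get
\begin{equation}\label{eq Hcirc}
\dim H^\circ(U)\geq\frac{m-1}2\dim U,\qquad\dim H^\circ(V_0)=\frac{3m}2.
\end{equation}

Choose a basis $(h_l)$ of $H^\circ$. The auxiliary variables are $x_{-1},x_0,\dots,x_m$, one variable $z_l$ for each $h_l$, and $s_j$ for $1\le j\le\dim\Sigma$. Note that $\dim\Sigma=m(m+2)/2\geq t$. Read the indices of $\bar w$ modulo $t$. Identify $\Sigma$ with the span of the monomials $\bar s_j\bar w_{j+2}$, and put
\[
\theta=\sum_j\bar s_j^2\,\bar w_j^{p-1}\bar w_{j+1}.
\]
Let $v\mapsto P_v$ be a linear map that identifies $V_0$ with the span of $\bar x_{-1}^2,\bar x_{-1}\bar x_0,\bar x_0^2$, and $V'$ with the span of $\bar x_0\bar x_1,\dots,\bar x_0\bar x_m$. Proposition~\ref{prop construction} gives a ring $R$ for which
\[
\zeta_v=\bar c^{\,p-1}P_v\theta+\pi_v,\qquad\pi_v=\sum_l\bar z_l\,h_l(v)+\sum_iv_i\bar w_i^p.
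\]
It is F-rational because $v\mapsto c\zeta_v$ is injective. Since $F(1)=1$, the Gorenstein ring $B$ is F-injective, hence F-pure, and so is its summand $R$.

\emph{Step 2: a flat model.}
Let $A$ be the power series ring in all variables except $c$, and let $E$ be its module of inverse polynomials. Then $B$ is free over $A$ on $1,c,\dots,c^{p-1}$, and $\lc^d_{\mf m}(B)=B\otimes_AE$.

An element $\sigma\in E$ free of the $\bar y_l$ is a generalized fraction with $y_1,\dots,y_{p-1}$ among its denominators. The embedding $\lc^d_{\mf m}(B)\subseteq E_S$ appends the denominator $G$, and $G\equiv c^p$ modulo the $y_l$. It therefore sends $c^j\otimes\sigma$ to $\bar c^{\,p-1-j}\sigma$ for $0\le j<p$.

Fix $e$. The local $B$-algebra $L=F_*^{e-1}B$ is free over $A$ and has residue field $k$. Since $p$ is odd, $B\to L$ respects the $\mathbb Z/2$-gradings, and $L_0=F_*^{e-1}R$. Let $\epsilon\in L_0$ be the image of $c^{p-1}$. By \eqref{eq He}, $H_e$ consists of the maps $v\mapsto r\zeta_v$ for $r\in L_0$, where now
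\[
\zeta_v=1\otimes P_v\theta+\epsilon\otimes\pi_v\in L\otimes_AE.
\]
Under $L\otimes_AE\cong F_*^{e-1}\lc^d_{\mf m}(B)$, the element $\epsilon\otimes1$ corresponds to $F^{e-1}(1)=1$. It is thus nonzero and killed by $\mf m_L$. By flatness,
\begin{equation}\label{eq epsilon}
\epsilon\notin\mf m_AL,\qquad\mf m_L\epsilon\subseteq\mf m_AL.
\end{equation}

Let $T=A\theta$, $I=\Ann_A\theta$, and $\lambda=\dim_k(L/IL)_0$. The module $T$ contains every $\bar s_j$ and every $\bar w_i^a$ with $a<p$. Hence $I$ is generated by the variables $x,y,z$ and an ideal $I'\subseteq\langle w,s\rangle^2$ of $k[[w,s]]$. Moreover, $\mf m_A\Sigma\subseteq T$ and $\mf m_A\bar z_l\subseteq T$. No $\bar s_j\bar w_{j+2}$ divides a monomial of $\theta$, so $\Sigma\cap T=0$.

Let $r\in(IL)_0$. Write $r=\sum_ix_i\beta_i+\sum_lz_l\gamma_l+r'$ with $\beta_i,\gamma_l\in L_0$ and $r'\in(\langle y,I'\rangle L)_0$. Put $h_r=\sum_l\gamma_l(0)h_l\in H^\circ$, where $\gamma_l(0)\in k$ is the residue of $\gamma_l$. We claim that
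\begin{equation}\label{eq action}
r\zeta_v\equiv\sum_i\beta_i\otimes(x_iP_v)\theta+\epsilon\otimes h_r(v)\pmod{L\otimes T}.
\end{equation}
Indeed, $x_i\zeta_v=1\otimes(x_iP_v)\theta$ and $z_l\zeta_v=\epsilon\otimes h_l(v)$. By \eqref{eq epsilon}, modulo $L\otimes T$ the ring $L$ acts on $\epsilon\otimes\Sigma$ and on the $\epsilon\otimes\bar z_l$ through its residue field. The ideal $\langle y,I'\rangle$ kills $P_v\theta$ and sends $\pi_v$ into $T+\sum_lk\bar z_l$. So $r'\zeta_v$ is congruent to a $k$-linear combination of the $\epsilon\otimes\bar z_l$. These have degree $1$ and $r'\zeta_v$ has degree $0$, so $r'\zeta_v\in L\otimes T$. This proves the claim.

\emph{Step 3: the lower bound for $N_e$.}
For $U\neq0$, let $D_U\subseteq k[\bar x]$ be spanned by $1$ and the linear forms $x_iP_v$ with $v\in U$. The products $D_UT$ span an $A$-submodule of $E$, filtered by $\dim D_U$ copies of the graded module $A/I$. Put $M_U=L\otimes_AD_UT$, so that $\dim(M_U)_0=\lambda\dim D_U$. The $L$-module $M_U$ is generated by the elements $x_i\zeta_v$, $v\in U$, which have degree $0$. Thus $(M_U)_0\subseteq H_e(U)$.

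Let $E'\subset E$ be the submodule of polynomials of degree at most one in $\bar x$. Modulo $L\otimes E'$, the $\zeta_v$ with $v\in U$ generate a copy of $(L/IL)\otimes_kU$. So the image of $H_e(U)$ in $L\otimes(E/E')$ has dimension $\lambda\dim U$. The kernel is spanned by the $r\zeta_v$ with $r\in(IL)_0$ and $v\in U$. By \eqref{eq action}, it equals
\[
(M_U)_0+\epsilon\otimes H^\circ(U).
\]
The space $\Sigma$ embeds in the socle of $E/D_UT$. By flatness and \eqref{eq epsilon}, the map $\sigma\mapsto\epsilon\otimes\sigma$ is then injective on $\Sigma$ even modulo $M_U$. We obtain
\begin{equation}\label{eq lengths}
\dim H_e(U)=\lambda(\dim U+\dim D_U)+\dim H^\circ(U).
\end{equation}
The map $v\mapsto x_0P_v$ has a one-dimensional kernel, so $\dim D_U\geq\dim U$. Also $D_{V_0}$ has basis $1,\bar x_{-1},\bar x_0$. Now \eqref{eq Hcirc} and \eqref{eq lengths} give
\[
N_e(R)\geq2\lambda+\frac{m-1}2,\qquad\dim H_e(V_0)=6\lambda+\frac{3m}2.
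\]

\emph{Step 4: the upper bound for $b_e$.}
Let $J\subset I$ be obtained by replacing the generator $x_0$ with $x_0^2$. Then $\dim(L/JL)_0=2\lambda$. For $v\in V'$ we have $x_0^2P_v=0$, and $x_iP_v\in k\bar x_0$ when $i\neq0$. By \eqref{eq action}, each $r\in(JL)_0$ therefore has a vector $a\in V'$ such that
\[
r\zeta_v\in\epsilon\otimes(a\wedge v)+H_e(V_0)\qquad\text{for all }v\in V'.
\]
Suppose that $r_1,\dots,r_n$ give simultaneous injections, with $n=2\lambda+i$ and $0\le i\le m$. After acting by $\GL_n(k)$ we may assume that $r_1,\dots,r_i\in(JL)_0$. Let $a_1,\dots,a_i$ be the corresponding vectors. The images of $V_0$ under all $n$ maps and of $V'$ under the first $i$ maps are independent. They lie in $H_e(V_0)+\epsilon\otimes\sum_j(a_j\wedge V')$. By \eqref{eq wedge},
\[
3(2\lambda+i)+im\le6\lambda+\frac{3m}2+im-\binom{i+1}2,
\]
that is, $i^2+7i\le3m$.

This inequality fails for $i=m$, so $i=b_e(R)-2\lambda$ is less than $m$. If $i\geq2$, then $(i+2)^2\le i^2+7i\le3m$. If $i\le1$, then $i+2\le\sqrt{3m}$ because $m\geq4$. In both cases $b_e(R)\le2\lambda+\sqrt{3m}-2$. Together with Step~3, this gives
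\[
N_e(R)-b_e(R)\geq\frac{m+3}2-\sqrt{3m}\geq\frac t2-\sqrt{3t}.\qedhere
\]
\end{proof}

\section{Some open questions}\label{open}

For perfect $k$ with $|k|\geq t\geq 3$, we have placed the largest value of $N_e-b_e$ between $t/2-2$ and $(t-1)/2$. We have not determined it for $t\geq4$.

\begin{question}
What is this value exactly? Does the bound $(t-1)/2$ also hold when $|k|<t$?
\end{question}

The proof of Theorem~\ref{thm all} uses odd characteristic and a cover $B$ that is not F-regular.

\begin{question}
Can $b_e(R)=\lfloor N_e(R)\rfloor$ fail for infinitely many $e$ in characteristic two, or when $R$ is strongly F-regular?
\end{question}

\appendix

\section{A sharp criterion for simultaneous injections}\label{appendix}

Here $k$ is any field, $H\subseteq\Hom_k(V,W)$ is as in Section~\ref{prelim}, and $t=\dim V$. We abbreviate $b=b(H)$ and $\mu=\mu(H)$, and we write $u$ for the dimension of a subspace $U$.

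\begin{theorem}\label{thm linear}
We have $0\le\mu-b<t/2+8$. If $|k|\geq t$, then $\mu-b\le(t-1)/2$.
\end{theorem}

Example~\ref{ex wedge} shows that $(t-1)/2$ cannot be lowered for any $t$ or $k$. We begin with infinite fields.

\begin{proposition}\label{prop infinite}
If $k$ is infinite, there is a subspace $U\neq0$ with $\dim H(U)\le bu+\binom u2$.
\end{proposition}

\begin{proof}
Let $\rho_j$ be the largest dimension of the sum of the images of $j$ elements of $H$, and put $a_j=\rho_j-\rho_{j-1}$. Then $a_j=0$ for $j>\dim H$. Choose $\dim H+2$ general elements $\phi_i\in H$. They span $H$, and for each set $J$ of indices the space $W_J=\sum_{j\in J}\phi_j(V)$ has dimension $\rho_{|J|}$. For $i\notin J$, the space
\[
K(i,J)=\phi_i^{-1}(W_J)
\]
has dimension $t-a_{|J|+1}$ and grows with $J$. So the sequence $(a_j)$ is non-increasing, and $a_j=t$ exactly when $j\le b$. Let $m\geq b$ be minimal with $a_{m+1}=a_{m+2}$, and write this common value as $t-u$. Then $m\le\dim H$ and $u\geq1$.

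We claim that, for $|J|=m$, the space $K(i,J)$ depends on neither $i$ nor $J$. By dimension, $K(i,J)=K(i,J\cup\{j\})$ for every $j\notin J\cup\{i\}$. Exchanging one element at a time shows that $K_i=K(i,J)$ is independent of $J$.

Given $i\ne j$, choose $J$ containing neither. Modulo $W_J$, the maps $\phi_i$ and $\phi_j$ each have rank $t-u$, and their images span a space of dimension $2(t-u)$. The images are thus independent. As in \cite[Lemma~A.6]{ST}, the kernel of $\phi_i+\phi_j$ modulo $W_J$ is then $K_i\cap K_j$. But the rank of this map is at most $\rho_{m+1}-\rho_m=t-u$. Hence $K_i=K_j$, proving the claim. Call this common subspace $U$.

It follows that in any relation $\sum\phi_j(v_j)=0$ involving at most $m+1$ indices, all $v_j$ lie in $U$. Fix $J$ with $|J|=m$. For $i\notin J$ we have $\phi_i(U)\subseteq W_J$, and therefore $\phi_i(U)\subseteq\sum_{j\in J}\phi_j(U)$. So $H(U)$ is the image of $U^J\to W$. This map has the same kernel as $V^J\to W$, whence
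\[
\dim H(U)=\rho_m-m(t-u)=\sum_{j=1}^m(a_j-a_{m+1}).
\]
The first $b$ terms equal $u$. By the minimality of $m$, the others are distinct integers between $1$ and $u-1$.
\end{proof}

\begin{lemma}\label{lem scalars}
If $|k|\geq t$, then $b(H\otimes_kk')=b$ for every field extension $k'$ of $k$. If $k$ is finite, then $\mu(H\otimes_k\bar k)=\mu$.
\end{lemma}

\begin{proof}
A nonzero form of degree $t\le|k|$, with coefficients in any extension field of $k$, is nonzero at some $k$-point. If it contains a pure power, use a coordinate vector. Otherwise its degree in each variable is less than $|k|$, which suffices.

Suppose that $n$ simultaneous injections exist over $k'$. Then some maximal minor of $(\phi_1,\dots,\phi_n)$ is a nonzero polynomial on $H^n$, homogeneous of degree $t$ in each $\phi_j$. We specialize the $\phi_j$ one at a time to elements of $H$, keeping the minor nonzero. This proves the first assertion.

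For the second, put $\bar H=H\otimes_k\bar k$. The function $U\mapsto\dim\bar H(U)-\mu(\bar H)u$ is nonnegative and submodular, so its zeros are closed under sums. The largest zero is Galois invariant and hence defined over $k$. Thus $\mu\le\mu(\bar H)$, and the reverse inequality is clear.
\end{proof}

\begin{proposition}\label{prop finite}
If $k$ is finite, then $\mu<b+t/2+8$.
\end{proposition}

\begin{proof}
Let $Q=|k|$ and $n=b+1$, and let $\phi_1,\phi_2,\dots$ be independent uniformly random elements of $H$. Let $\gamma(U)$ be the probability that $\Phi=(\phi_1,\dots,\phi_n)$ is not injective on $U^n$. Then $\gamma(V)=1$ and $\gamma(0)=0$. Choose $U$ minimal with $\gamma(U)\geq Q^{-(t-u)/2}$; it is nonzero. Put $D=(t-u)/2+3$ and
\[
K_j=\{v\in U\mid\phi_1(v)\in\phi_2(U)+\dots+\phi_j(U)\},\qquad a_j=u-\mathbb E\dim K_j.
\]
By symmetry, $a_1+\dots+a_j=\mathbb E\dim\sum_{i\le j}\phi_i(U)$. Hence $\dim H(U)=\sum_{j\geq1}a_j$.

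Fix $0\neq\alpha\in U^*$. With probability at least
\[
\gamma(U)-\gamma(\ker\alpha)\geq(1-Q^{-1/2})Q^{-(t-u)/2},
\]
the map $\Phi$ kills some $(v_1,\dots,v_n)\in U^n$ with $(\alpha(v_j))_j\neq0$. Acting by a random element of $\GL_n(k)$ preserves the distribution of $\Phi$ and makes $\alpha(v_1)\neq0$ with probability at least $1/2$. Since $(1-Q^{-1/2})/2>Q^{-3}$, we get
\[
\beta:=\Pr[\alpha(K_n)\neq0]\geq Q^{-D}.
\]

Let $f\colon H^n\to\{0,1\}$ be the indicator function of this event. For $i\geq1$, let $Z$ be the span of $\phi_{n+1},\dots,\phi_{n+i}$, and let $f_Z(\Phi)$ be the average of $f$ over $\Phi+Z^n$. The Fourier expansion of $f_Z$ consists of the terms of $f$ whose characters are trivial on $Z^n$. A given nontrivial character of $H^n$ has this property with probability at most $Q^{-i}$. By Parseval's identity,
\[
\mathbb E\,(f_Z(\Phi)-\beta)^2\le Q^{-i}\beta.
\]
If a tuple in $\Phi+Z^n$ kills $(v_1,\dots,v_n)\in U^n$, then $v_1\in K_{n+i}$. So $\alpha(K_{n+i})=0$ forces $f_Z(\Phi)=0$, and Chebyshev's inequality gives
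\[
\Pr[\alpha(K_{n+i})=0]\le Q^{-i}/\beta\le Q^{D-i}.
\]

Exactly $Q^{u-\dim K_{n+i}}$ functionals on $U$ vanish on $K_{n+i}$. Summing over $\alpha$ and applying Jensen's inequality, we obtain $a_{n+i}\le\log_Q(1+Q^{u+D-i})$. Since also $a_j\le u$ for all $j$, comparison with an integral yields
\[
\dim H(U)\le(n+D)u+\int_{-\infty}^u\log_Q(1+Q^y)\,dy\le(n+D)u+\frac{u^2}2+\frac{\pi^2}{6(\ln Q)^2}.
\]
Here we used $\log_Q(1+Q^y)=\max(y,0)+\log_Q(1+Q^{-|y|})$. The last term is less than $4$, so dividing by $u$ gives $\mu<n+D+u/2+4=b+t/2+8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm linear}]
For infinite $k$, Proposition~\ref{prop infinite} gives $\mu\le b+(u-1)/2\le b+(t-1)/2$. Lemma~\ref{lem scalars} transfers this bound to finite fields with $|k|\geq t$. Proposition~\ref{prop finite} covers the remaining fields.
\end{proof}

We finish with two criteria for equality. The first is a dimension count on an incidence variety. Counts of this kind are standard; see \cite{BDL} for a related use.

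\begin{lemma}\label{lem count}
Let $k$ be infinite, and let $0\le n\le\mu$ be an integer. If all but finitely many subspaces $U\subseteq V$ satisfy $\dim H(U)\geq nu+u(t-u)$, then $b\geq n$.
\end{lemma}

\begin{proof}
Work over $\bar k$. Suppose that the entries of $0\neq\tau\in V^n$ span $U$. The map $H^n\to W$, $\Phi\mapsto\Phi(\tau)$, has image $H(U)$, so its kernel has codimension $\dim H(U)$.

For fixed $u$, the points $[\tau]\in\mathbb P(V^n)$ whose span satisfies the stated inequality form a locally closed set of dimension at most $u(t-u)+nu-1$. The tuples $\Phi$ that kill one of these points therefore lie in a proper closed subset of $H^n$. The same holds for the points spanning any one of the finitely many exceptional $k$-subspaces $U$, since they form a set of dimension at most $nu-1<\dim H(U)$.

Choose a $k$-point $\Phi$ outside all these closed sets. A nonzero element of its kernel could be chosen over $k$, and its entries would span a $k$-subspace. We have excluded every such possibility, so $\Phi$ is injective.
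\end{proof}

\begin{proposition}\label{prop divisible}
Let $k$ be infinite. If an integer $\kappa\geq t^3/4$ divides $\dim H(U)$ for every $U\subseteq V$, then $b=\lfloor\mu\rfloor$.
\end{proposition}

\begin{proof}
We use induction on $t$. Put $n=\lfloor\mu\rfloor$, and let $V_1$ be a subspace of least dimension $t_1$ that attains $\mu$. For $0\ne U\subsetneq V_1$, the integer $t_1\dim H(U)-u\dim H(V_1)$ is a positive multiple of $\kappa$. Hence
\[
\dim H(U)-\mu u\geq\kappa/t_1\geq t_1^2/4\geq u(t_1-u).
\]
By Lemma~\ref{lem count}, a general $\Phi\in H^n$ is injective on $V_1^n$. If $V_1=V$, we are done.

Otherwise, let $H'\subseteq\Hom_k(V/V_1,W/H(V_1))$ be the induced space. For $U\supseteq V_1$, the number $\dim H'(U/V_1)=\dim H(U)-\dim H(V_1)$ is divisible by $\kappa$ and is at least $\mu(u-t_1)$. By induction, a general $\Phi$ also induces an injection $(V/V_1)^n\to W/H(V_1)$. Such a $\Phi$ is injective on $V^n$.
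\end{proof}

\end{document}
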